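# The strength supplied by the ghost-gluon vertex to the ghost Schwinger-Dyson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the system that couples the Landau-gauge ghost dressing function $F$ to the "one-loop dressed" ghost-gluon vertex in the soft ghost limit. Its solutions, and their enhancement by the vertex, were known only numerically and for particular gluon inputs. For a wide class of infrared finite, asymptotically free gluon propagators, we prove that the renormalized system has solutions without any cutoff, up to the point where the ghost anomalous dimension reaches $(\sqrt3-1)/2$. In this range, and for a sufficiently large renormalization point $\mu$, the tree-level vertex at equal or smaller coupling gives a strictly smaller $F$ at every momentum below $\mu$. If the gluon propagator is completely monotone, we obtain solutions for every $F(0)>1$, including a scaling solution with $F(0)=\infty$.

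## 1. Introduction

Lattice simulations [1] and Schwinger-Dyson equations (SDEs) [2,3] indicate that the Landau-gauge gluon propagator and ghost dressing function are finite in the infrared (IR). The size of the latter is sensitive to the ghost-gluon vertex. With the lattice gluon as input and a tree-level vertex, the data require $\alpha_s(4.3\,{\rm GeV})=0.29$ instead of $0.22$. It was found numerically in [4,5] that the vertex form factor $A$, evaluated in the soft ghost limit, removes this discrepancy by raising $F(0)$ from $1.67$ to $2.95$. A related conclusion was reached in [6].

The most refined treatments include general kinematics and dressed vertices inside the loops [7,8]. They are more accurate than the truncation of [4,5], but each is a computation for particular inputs. They do not establish that the continuum equations have solutions, or that the sign of the effect is independent of the input. This sign is not obvious. In the momentum subtraction (MOM) scheme, a stronger kernel tends to raise $F$ below $\mu$ and to lower it above $\mu$, and the two regions are coupled.

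On the analytic side, the IR behavior of decoupling and scaling solutions with a constant vertex was derived in [3], assuming that they exist. The one-loop ghost self-energy, with a tree-level ghost line, was proved to be monotonic in [9]. Existence theorems are available for a reduction of the gluon SDE to a differential equation [10] and for the rainbow quark gap equation [11]. We know of no existence or comparison theorem for the ghost SDE with a dynamical vertex.

Our purpose is to prove such theorems for the system of [4,5], with no further approximation. Specifically, we show that (i) solutions exist, with $A>1$ at every nonzero momentum; (ii) the tree-level vertex needs a strictly larger coupling to produce the same $F(0)$; and (iii) for completely monotone input, the solutions extend to the scaling limit. The hypotheses are given in Theorems 1–3. No numerical computation is used.

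## 2. The ghost SDE as a six-dimensional convolution

We work in Euclidean space, with $x=p^2$ and units $\mu=1$. A dot denotes $x\,d/dx$, and $C,c$ are positive constants that may change from line to line. In terms of the gluon propagator $\Delta$ and of $F$, we define

$$
a=\frac{\alpha_sC_A}{4\pi},\quad Z=x\Delta,\quad h=\frac{\Delta}{x},\quad D=\frac Fx,\quad \Phi=\frac1F,\quad \eta=-\frac{\dot F}{F}.
$$

The gluon input is normalized by $Z(1)=1$ and obeys two conditions.

**(G1)** $\Delta$ is positive and $C^2$ for $x>0$, with $0<\Delta(0)<\infty$. The function $h$ is strictly decreasing, and $|\dot Z|+|\ddot Z|\le CZ$.

**(G2)** As $x\to\infty$, $Z\sim{\rm const}\,(\ln x)^{-\gamma}$ with $0<\gamma\le1$, and $\dot Z/Z,\ \ddot Z/Z\to0$.

These conditions allow the features of the lattice propagator, including positivity violation and a maximum of $Z$ or of $\Delta$ itself.

### 2.1 The renormalized equation

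Introduce the average

$$
\langle\cdot\rangle=\frac{8}{3\pi}\int_0^\pi d\theta\,\sin^4\theta\,(\cdot),\qquad M_yg(x)=\langle g(u)\rangle,\qquad u=x+y-2\sqrt{xy}\cos\theta .
$$

The ghost SDE of [4,5] reads $\Phi=Z_c-aK_AF$. For a weight $B$, we have set

$$
K_Bf(x)=\frac34\int_0^\infty dy\,Z(y)B(y)\Big\langle\frac{f(u)}u\Big\rangle .
$$

The divergence cancels in the subtracted integral

$$
S_B[f](x)=\frac34\int_0^\infty dy\,Z(y)B(y)\Big[\frac{f(y)}y-\Big\langle\frac{f(u)}u\Big\rangle\Big].
$$

Imposing $F(1)=1$ gives

$$
\Phi(x)=1+a\big\{S_A[F](x)-S_A[F](1)\big\}. \tag{2.1}
$$

The *tree-level equation* is (2.1) with $A=1$.

The weight $\sin^4\theta$ is the angular measure of $\mathbb R^6$, an instance of the dimension shift of tensor integrals [12]. Thus $K_Bf$ is a constant times the convolution of $hB$ with $f/x$ in $\mathbb R^6$. Exchanging the two factors,

$$
K_1f(x)=\frac34\int_0^\infty ds\,s\,f(s)\,M_sh(x), \tag{2.2}
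$$

so $K_1$ is symmetric with respect to the measure $x\,dx$. A convolution of nonnegative, radially nonincreasing functions is again of this type. Therefore $K_1f$ is nonincreasing whenever $f\ge0$ is.

For a radial function $g$ on $\mathbb R^6$, let $N_g=-x^3g'$. Up to a positive constant, $dN_g$ is the radial distribution of the charge $-\nabla^2g$. When $N_g(0^+)=0$, Gauss's law gives

$$
-x\,\partial_xM_yg(x)=\frac1{x^2}\int P(x;y,s)\,dN_g(s). \tag{2.3}
$$

Here $P(x;y,s)$ is the probability that two independent, randomly oriented vectors of squared lengths $y$ and $s$ have a sum of squared length at most $x$. It is symmetric in $y,s$ and nondecreasing in $x$, and it vanishes unless $|\sqrt y-\sqrt s|\le\sqrt x$. Since translating a ball preserves its volume,

$$
\int_0^\infty dy\,y^2P(x;y,s)=\frac{x^3}3 . \tag{2.4}
$$

### 2.2 Superharmonic ghost propagators

Let $\eta_*=(\sqrt3-1)/2\approx0.366$ be the positive root of $2\eta+2\eta^2=1$, and define

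$$
\mathcal K=\{F>0:\ F(1)=1,\ \ 0\le\eta\le\eta_*,\ \ \ddot F\le F\}.
$$

The inequalities are linear in $F$ and are understood in the sense of distributions. The set $\mathcal K$ is convex and, by the Arzelà-Ascoli theorem, compact under locally uniform convergence on $(0,\infty)$. Its members lie between $1$ and $x^{-\eta_*}$. We call a solution *regular* if $F\in\mathcal K$.

We have $N_D=xF(1+\eta)$ and $dN_D=(F-\ddot F)\,dx$. The last condition in $\mathcal K$ thus says that $D$ is superharmonic in $\mathbb R^6$. From (2.3),

$$
x^2\dot S_B[F](x)=\frac34\int_0^\infty dy\,Z(y)B(y)\int P(x;y,s)\,dN_D(s). \tag{2.5}
$$

For $B\ge0$ this is nonnegative, continuous and nondecreasing in $x$.

The origin of $\eta_*$ is the following identity, obtained by differentiating $F=1/\Phi$ twice:

$$
\frac{F-\ddot F}{F^2}=\ddot\Phi+2\dot\Phi+(1-2\eta-2\eta^2)\,\Phi . \tag{2.6}
$$

## 3. The one-loop dressed vertex

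### 3.1 Sign of the correction

Let $y=k^2$ be the squared gluon momentum, $t=l^2$ the squared loop momentum, and $u=(l-k)^2$. The soft ghost form factor of [4,5], after the change $\theta\to\pi-\theta$, is

$$
A=1+aT[F],\qquad T=T_1+T_2, \tag{3.1}
$$

with

$$
\begin{aligned}
T_1(y)&=\frac18\int_0^\infty dt\,F(t)\Delta(t)\sqrt{yt}\,\langle\cos\theta\,D(u)\rangle,\\
T_2(y)&=\frac14\int_0^\infty dt\,F(t)\Delta(t)\Big\langle h(u)\big[yt(1+\sin^2\theta)+(y+t)\sqrt{yt}\cos\theta\big]\Big\rangle .
\end{aligned}\tag{3.2}
$$

Equations (2.1) and (3.1) form the coupled system.

Pairing $\theta$ with $\pi-\theta$ shows that $\langle\cos\theta\,g(u)\rangle>0$ for any strictly decreasing $g$. Hence, if $F$ is positive and nonincreasing, then for all $y>0$

$$
T_1(y)>0,\qquad T_2(y)\ge\frac y4\int_0^\infty dt\,F(t)Z(t)\langle h(u)\rangle>0 . \tag{3.3}
$$

### 3.2 Size of the correction

Assume $0\le\eta\le1$, $F\le\bar F$ and $Z\le\bar Z$, where

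$$
\bar F=C\max(1,x^{-\nu}),\quad 0\le\nu\le\tfrac12,\qquad \bar Z=C\max(1,x^{-1/20}).
$$

Let $Y$ be the larger of the two squared momenta entering $u$. The weight $\sin^4\theta$ gives $\langle u^{-\lambda}\rangle\le C_\lambda Y^{-\lambda}$ for $0\le\lambda<5/2$. The square bracket in $T_2$ can be rewritten as

$$
yt(2+\cos^2\theta)+u\sqrt{yt}\cos\theta . \tag{3.4}
$$

It follows that

$$
T(y)\le C\int_0^\infty\frac{dt}t\,F(t)Z(t)\big[\bar F(Y)+\bar Z(Y)\big]\frac{\sqrt{yt}}{Y}. \tag{3.5}
$$

Similarly, $|D'|\le2F/u^2$ and $|x\partial_xu|\le\sqrt{xu}$ give

$$
|\dot S_B[F](x)|\le C\sqrt x\int_0^\infty dy\,Z(y)|B(y)|\,\bar F(Y)\,Y^{-3/2}. \tag{3.6}
$$

The last bound holds equally for any $f$ with $|f|+|\dot f|\le C\bar F$.

At fixed $\mu$ we have $Z\le C\min(1,x)$, so (3.5) shows that $T$ is bounded. For bounded $a$, (3.6) then gives

$$
\dot S_A,\ S_A=O\big(\sqrt x\,|\ln x|\big)\quad(x\to0),\qquad \dot S_A\to0\quad(x\to\infty), \tag{3.7}
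$$

uniformly over all $F$ with the same $\bar F$. By dominated convergence with these majorants, $T[F](y)$ and $S_A[F](x)$ are continuous in $(F,a)$. By (3.6), the convergence of $S_A$ is locally uniform in $x$.

Finally, let $F\in\mathcal K$. The integrand of $S_1[F](1)$ is nonnegative by (2.3). For $y\le1/4$ we have $D(y)\ge1/y$ and $M_yD(1)\le4^{1+\eta_*}<7$. Therefore

$$
S_A[F](1)\ge S_1[F](1)\ge\frac34\int_0^{1/7}dy\,Z(y)\Big(\frac1y-7\Big)\equiv\frac1{\bar a}>0 . \tag{3.8}
$$

The same reasoning gives $S_A[F](x)>0$ for every $x>0$. Since $x^2\dot S_A$ is nondecreasing, also $\dot S_A>0$.

## 4. Solutions of the coupled system

**Theorem 1.** *Assume (G1) and (G2). Choose $a_0\in(0,\infty]$, $F_0\in(1,\infty]$ and $\eta_0\in(0,\eta_*]$. The coupled system has a regular solution, with $a>0$, such that*

$$
a\le a_0,\qquad F(0)\le F_0,\qquad \max\eta\le\eta_0,
$$

*and at least one of these is an equality. Every regular solution with $a>0$ has $F(0)<\infty$, $F$ strictly decreasing, $a<\bar a$, and $A(y)>1$ for $y>0$. Apart from the last property, the same holds for the tree-level equation.*

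In particular, any prescribed coupling, or any prescribed $F(0)$, is attained unless the anomalous dimension reaches $\eta_*$ first.

*Proof.* We treat the coupling as an unknown. Given $(F,a)\in\mathcal K\times[0,\bar a]$, let $A=1+aT[F]$ and $S=S_A[F]$. Define

$$
Q=\sup_{x>0}\big\{\dot S(x)+\eta_0[S(1)-S(x)]\big\},\qquad
\tilde a=\min\Big\{a_0,\ \frac{1-1/F_0}{S(1)},\ \frac{\eta_0}Q\Big\},
$$

$$
\tilde\Phi=1/\tilde F=1+\tilde a\,[S(x)-S(1)] .
$$

By (3.7) and (3.8), $\eta_0S(1)\le Q<\infty$ and $0<\tilde a\le\bar a$. Moreover $\tilde\Phi\ge\tilde aS>0$.

The condition $\tilde aQ\le\eta_0$ is exactly $\dot{\tilde\Phi}\le\eta_0\tilde\Phi$, so $0<\tilde\eta\le\eta_0$. By (2.5), $x^2\dot{\tilde\Phi}$ is nondecreasing, which means $\ddot{\tilde\Phi}+2\dot{\tilde\Phi}\ge0$. Identity (2.6) now gives $\ddot{\tilde F}\le\tilde F$. Thus $(F,a)\mapsto(\tilde F,\tilde a)$ maps $\mathcal K\times[0,\bar a]$ into itself.

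For continuity, only $Q$ remains to be checked. By (2.5), $S$ is a concave $C^1$ function of $x^{-2}$. Locally uniform convergence of $S$ therefore implies that of $\dot S$. By (3.7), the expression under the supremum converges uniformly on every interval $(0,X]$. For $X$ large and $x>X$, it is uniformly smaller than $\eta_0/\bar a\le Q$. Hence $Q$ is continuous.

The Schauder-Tychonoff theorem states that a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Such a point solves (2.1) and (3.1).

For any regular solution, $\Phi\ge x^{\eta_*}$ on $(0,1]$, while $\Phi(x)-\Phi(0)=O(\sqrt x|\ln x|)$. Since $\eta_*<1/2$, this forces $\Phi(0)>0$. Then $a<\bar a$ follows from (3.8), strict monotonicity from $\dot S_A>0$, and $A>1$ from (3.3).

The three entries of the minimum correspond to the three equalities. For the third, $\sup(\dot\Phi-\eta_0\Phi)=0$, and the supremum is attained because this function stays away from zero at both ends. Setting $T=0$ gives the tree-level statement. ∎

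The restriction $\eta\le\eta_*$ leaves room for a large enhancement. For instance, the familiar form $\Phi=1+c\ln[(p^2+m^2)/(\mu^2+m^2)]$ obeys

$$
\eta\le\Big[1+\frac{\ln(1+\mu^2/m^2)}{F(0)-1}\Big]^{-1}.
$$

With the values $F(0)=2.95$ and $\mu=4.3$ GeV of [4], this is below $\eta_*$ for every $m\le0.8$ GeV.

## 5. The missing strength of the tree-level kernel

We now compare the two vertices under the same MOM condition. Let $(F,A)$ be a regular solution at coupling $a$. Let $F_b$ be a regular solution of the tree-level equation at a coupling $0<b\le a$. Define

$$
\bar\eta=\sup_{x\ge1}\max(\eta,\eta_b),\qquad
\epsilon=\int_0^\infty\frac{dx}x\,|\ddot Z-2\dot Z|\,\min(x^{1/2},x^{-1/2}).
$$

The number $\epsilon$ measures the variation of the gluon dressing function around $\mu$.

**Theorem 2.** *Assume (G1), (G2) and*

$$
\dot S_{A-1}[F](x)>\tfrac12\,\bar\eta\,\epsilon\,x\qquad\text{for }0<x\le1 . \tag{5.1}
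$$

*Then $\eta_b<\eta$ on $(0,1]$, $F_b<F$ on $[0,1)$, and*

$$
\frac1{F_b(0)}-\frac1{F(0)}\ \ge\ a\Big\{S_{A-1}[F](1)-\tfrac12\bar\eta\,\epsilon\Big\}>0 . \tag{5.2}
$$

*There is a $\mu_0$, depending only on the gluon propagator, such that for $\mu\ge\mu_0$ condition (5.1) holds for every such pair. For these $\mu$, every regular solution has a regular tree-level partner with $b=a$.*

Thus, for $\mu\ge\mu_0$, a regular tree-level solution that matches $F$ at even one momentum below $\mu$ must have a strictly larger coupling. This includes $p=0$. The result is not an expansion in the vertex correction, and $A-1$ need not be small. The proof has four steps.

### 5.1 The feedback from momenta above $\mu$

Let $f=F-F_b$ for $x>1$, and $f=0$ otherwise. Both dressing functions lie in $[1-\bar\eta\ln x,\,1]$ for $x\ge1$, so $|f|\le\bar\eta\ln x$.

We apply (2.3) to $h$ in (2.2), with $dN_h=(2\dot Z-\ddot Z)\,du/u$. This gives

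$$
\dot S_1[f](x)=\frac3{4x^2}\int dN_h(u)\int_1^\infty ds\,s\,f(s)\,P(x;s,u).
$$

Strictly, we first multiply $f$ by a smooth cutoff, and remove it at the end using (3.6).

For $x\le1$ and $s\ge1$, the support of $P$ requires $|\sqrt s-\sqrt u|\le1$. Then

$$
\frac{\ln s}s\le2(\sqrt s-1)\le2\sqrt u,\qquad \frac{\ln s}s\le\frac1{\sqrt s}\le\frac2{\sqrt u}.
$$

Using (2.4), we obtain

$$
|\dot S_1[f](x)|\le\tfrac12\,\bar\eta\,\epsilon\,x,\qquad 0<x\le1 . \tag{5.3}
$$

### 5.2 A positive supersolution

Set $\sigma=(F-\ddot F)/x\ge0$, so that $dN_D=x\sigma\,dx$. Differentiating (2.5) gives $(\ddot\Phi+2\dot\Phi)/x=aK_A\sigma$. The right side is a locally integrable function, being the convolution of a function with a measure. Identity (2.6) becomes

$$
\frac\sigma{F^2}=aK_A\sigma+\frac{1-2\eta-2\eta^2}{xF}.
$$

In particular, $\sigma$ is a function and is positive almost everywhere.

Since $\eta\le\eta_*$, $A>1$ and $b\le a$, we find $bK_1\sigma<\sigma/F^2$. The same argument applied to $F_b$ gives $bK_1\sigma_b\le\sigma_b/F_b^2$. For $\sigma_0=\sqrt{\sigma\sigma_b}$, the Cauchy-Schwarz inequality yields

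$$
bK_1\sigma_0<\frac{\sigma_0}{FF_b}\quad\text{a.e.},\qquad \int_0^1dx\,x\,\sigma_0\le\sqrt{N_D(1)N_{D_b}(1)}<\infty . \tag{5.4}
$$

### 5.3 A maximum principle

On $(0,1]$, let $\psi=\dot\Phi-\dot\Phi_b$, with positive and negative parts $\psi_\pm\ge0$. Define

$$
U_\pm(x)=\int_x^1\frac{dx'}{x'}\,\psi_\pm(x'),\qquad v_\pm=FF_b\,U_\pm ,
$$

and extend them by zero to $x>1$. The functions $v_\pm$ are bounded, nonnegative and nonincreasing. Hence $K_1v_\pm$ are nonincreasing, and $\dot S_1[v_\pm]\ge0$.

The MOM condition gives $\Phi_b-\Phi=U_+-U_-$ on $(0,1]$, so $F-F_b=v_+-v_-+f$ everywhere. Subtracting the two SDEs,

$$
\psi=J+b\,\dot S_1[v_+]-b\,\dot S_1[v_-], \tag{5.5}
$$

where, by (5.1) and (5.3),

$$
J=a\dot S_{A-1}[F]+(a-b)\dot S_1[F]+b\,\dot S_1[f]\ \ge\ a\big\{\dot S_{A-1}[F]-\tfrac12\bar\eta\epsilon x\big\}>0 .
$$

It follows that $\psi_-\le b\,\dot S_1[v_-]$. Integrating from $x$ to $1$,

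$$
U_-(x)\le b\,[K_1v_-(x)-K_1v_-(1)]\le b\,K_1v_-(x).
$$

We pair this with $\sigma_0$, as in the Schur test. If $v_-\not\equiv0$, the symmetry of $K_1$ and (5.4) give

$$
\int dx\,x\,\sigma_0U_-\le b\int dx\,x\,v_-\,K_1\sigma_0<\int dx\,x\,\sigma_0U_-<\infty,
$$

which is impossible.

Therefore $v_-=0$, and (5.5) gives $\psi\ge J>0$. Integration yields $F_b<F$ and (5.2). Finally, $\dot\Phi_b<\dot\Phi$ and $\Phi_b\ge\Phi$ imply $\eta_b<\eta$.

So far we have used only that $A$ is a bounded function of the gluon momentum with $A>1$. This part of the theorem is thus independent of how $A$ is computed.

### 5.4 Large renormalization point

Changing $\mu$ replaces $Z(x)$ by $Z(\mu^2x)/Z(\mu^2)$. By (G1) and (G2), for large $\mu$ this function is at most $C[1+\max(0,-\ln x)]^\gamma$, and hence at most $\bar Z$. It tends to $1$ locally uniformly, and its two logarithmic derivatives tend to $0$. In this subsection all constants are independent of $\mu$ and of the solutions.

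Dominated convergence gives $\epsilon\to0$ as $\mu\to\infty$. Fatou's lemma in (3.8) gives $\bar a\to0$.

Next we use (3.5) with $\nu=\eta_*$. Since $\eta_*+1/20<1/2$, the integral converges, and

$$
Z(y)T(y)\le C\max\big(1,\,y^{-2\eta_*-1/10}\big).
$$

The exponent $2\eta_*+1/10$ is less than $1$. Hence (3.6) bounds $\dot S_A[F]$ and $\dot S_1[F_b]$ by a constant on $x\ge1$. Since $F,F_b\le1$ there,

$$
\bar\eta\le Ca . \tag{5.6}
$$

For a lower bound on the vertex term, note that

$$
N_D(100)-N_D(4)\ge100^{1-\eta_*}-4(1+\eta_*)>10 .
$$

For $s\in[4,100]$ and $x\le1$, the function $P(x;y,s)$ is supported in $y\in[1,121]$. On this interval $Z\ge c$, and (3.3) gives $T\ge c$. From (2.4) and (2.5),

$$
\dot S_{A-1}[F](x)=a\,\dot S_T[F](x)\ge c\,a\,x,\qquad 0<x\le1 . \tag{5.7}
$$

Both (5.6) and (5.7) are proportional to $a$. Therefore (5.1) holds as soon as $\epsilon$ falls below a fixed constant.

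It remains to construct the partner. Apply Theorem 1 to the tree-level equation with $a_0=a$, $F_0=\infty$ and $\eta_0=\eta_*$. The resulting solution has $\eta_b<\eta\le\eta_*$ on $(0,1]$. For large $\mu$, it has $\eta_b\le C\bar a<\eta_*$ on $[1,\infty)$. The only equality left is $b=a$. ∎

## 6. From decoupling to scaling

Solutions with $F\sim1/p$ have $\eta$ near $1/2$ in the IR and lie outside $\mathcal K$. We can reach them under a stronger condition on the input.

We recall some standard facts [13]. A function is *completely monotone* (CM) if it is the Laplace transform of a positive measure. Products of CM functions are CM. A *Bernstein function* is a nonnegative function with a CM derivative, and its reciprocal, if it is nonzero, is CM. Both classes are closed under pointwise limits.

**Theorem 3.** *Assume (G1), (G2), and that $\Delta(x)$ is CM. For every $F_0\in(1,\infty]$ there are $a>0$ and a solution of the coupled system with $F(0)=F_0$, such that $F$ and $(A-1)/x$ are CM. For $F_0=\infty$, this solution obeys $c\le\sqrt x\,F(x)\le C$ on $(0,1]$.*

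The hypothesis is weaker than a positive Källén-Lehmann representation. It holds, for example, for $\Delta\propto(x+m_1^2)(x+m_2^2)^{-2}[\ln(e+x/\Lambda^2)]^{-13/22}$ with $m_1\ge m_2>0$. It does exclude fits that are flat or concave in $p^2$ near the origin.

### 6.1 Complete monotonicity is preserved

Let $\Phi$ be a Bernstein function with $F\le\bar F$. Then $F$ is CM, and concavity of $\Phi$ gives $0\le\eta\le1$.

Let $l_\perp$ be the part of $l$ orthogonal to $k$. Using (3.4), we write

$$
T=\int\frac{d^4l}{\pi^2}\,l_\perp^2\Big\{(k\cdot l)\,D(t)h(t)\Big[\frac{D(u)}6+\frac{\Delta(u)}3\Big]+\frac y3\,F(t)h(t)\Big(3-\frac{l_\perp^2}t\Big)h(u)\Big\}. \tag{6.1}
$$

Each term converges absolutely, by the estimates leading to (3.5). We may therefore insert the Laplace representations and use, with $s=\alpha+\beta$,

$$
\int\frac{d^4l}{\pi^2}\,e^{-\alpha t-\beta u}\,\big\{l_\perp^2,\ l_\perp^2\,k\cdot l,\ l_\perp^4\big\}
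=\Big\{\frac3{2s^3},\ \frac{3\beta y}{2s^4},\ \frac{15}{4s^4}\Big\}\,e^{-y\alpha\beta/s}. \tag{6.2}
$$

The first term of (6.1) is then $y$ times a CM function.

In the second term, $F\Delta$ is CM, so $Fh$ has a nondecreasing Laplace density $m(\alpha)$. The density of $Fh/t$ is $m_1=\int_0^\alpha m\le s\,m(\alpha)$. The weight produced by (6.2) is

$$
\frac{9m}{2s^3}-\frac{15m_1}{4s^4}\ge\frac{3m}{4s^3}\ge0 .
$$

Hence $T/y$ is CM, and so is $hA=h+a\Delta\,T/y$.

Let $\omega(d\alpha)$ and $W(\beta)d\beta$ be the Laplace measures of $hA$ and $D$. The first entry of (6.2) gives

$$
S_A[F](x)=\frac32\iint\frac{\omega(d\alpha)\,W(\beta)\,d\beta}{s^3}\,\big(1-e^{-x\alpha\beta/s}\big). \tag{6.3}
$$

To justify this, restrict $\omega$ to $\alpha\ge\delta$, which makes the unsubtracted integrals finite. Then let $\delta\to0$, using (3.6) on the left and monotone convergence on the right. Thus $S_A$ is a Bernstein function, and $S_A\ge S_1$.

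The Laplace density of $h$ increases to $\Delta(0)>0$. In $S_1$, keep only $1\le\alpha x\le2$, where $s^{-3}(1-e^{-x\alpha\beta/s})\ge c\,x^4\beta e^{-\beta x}$. For some fixed $x_0\le1$, this gives

$$
S_1[F](x)\ge c\,x^3|D'(x)|\ge c\,xF(x),\qquad x\le x_0 . \tag{6.4}
$$

If $F(1)=1$, it follows that $S_A[F](1)\ge c\,x_0\equiv1/a_1$, independently of $F$.

### 6.2 Construction of the solutions

Take $F_0<\infty$. The Bernstein functions with $\Phi(1)=1$ and $\Phi\ge1/F_0$ form a compact convex set. On its product with $[0,a_1]$, consider the map

$$
\tilde a=\frac{1-1/F_0}{S_A[F](1)},\qquad \tilde\Phi=\frac1{F_0}+\tilde a\,S_A[F].
$$

It preserves the set by Section 6.1 and is continuous by Section 3.2. A fixed point is the required solution.

Now let $F_0\to\infty$. From $\Phi\ge aS_1$ and (6.4), the function $G=\sqrt a\,F$ obeys $G\le C\max(1,x^{-1/2})$, uniformly in $F_0$. By (3.5), $A=1+T_1[G]+\sqrt a\,T_2[G]$ is uniformly bounded. Then (3.6) gives

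$$
1-1/F_0=\sqrt a\,S_A[G](1)\le C\sqrt a .
$$

So $a$ stays away from zero, and $F\le\bar F=C\max(1,x^{-1/2})$ uniformly. A subsequence converges to a solution with $\Phi=aS_A[F]$. By (3.7), it has $\Phi(0)=0$.

For the lower bound on $F$, take $x$ small and split the integral defining $S_A$ at $y=4x$. For $y\le4x$, we have $D(y)+M_yD(x)\le Cy^{-3/2}$. For $y\ge4x$, complete monotonicity gives $|D^{(n)}(u)|\le C_nD(u/2)/u^n$. Taylor's formula for the spherical mean then gives $|D(y)-M_yD(x)|\le Cx\bar F(y)/y^2$. Each region contributes $O(\sqrt x)$ to $S_A$, and hence $F\ge c/\sqrt x$. ∎

## 7. Conclusions

We have shown that the enhancement of the ghost dressing function found in [4,5] is a general property of the coupled equations. The renormalized system has solutions for a wide class of gluon propagators, and the vertex exceeds its tree-level value at every nonzero momentum. For regular solutions and sufficiently large $\mu$, the tree-level vertex can reproduce the same $F(0)$ only with a strictly larger coupling. Equation (5.2) bounds the deficit from below. For completely monotone input, every $F(0)>1$ occurs, as does the scaling solution.

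These results concern the soft ghost truncation, with tree-level vertices inside the vertex equation. We have not extended them to the general kinematics of [7,8], where the self-energy is no longer a convolution, and we do not prove uniqueness. We have also not evaluated $\mu_0$. Whether Theorem 2 applies at $\mu=4.3$ GeV can be tested through the explicit inequality (5.1).
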